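# Sharp bilinear estimates and critical well-posedness for fractional Schrödinger equations on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fractional nonlinear Schrödinger equation with dispersion $|k|^\alpha$, $1<\alpha<2$, and an odd power nonlinearity, on any flat torus of dimension $d\ge2$. We prove local well-posedness in $H^s$ for every $s$ at or above the scaling index, and show that the solution map is not smooth below it. In particular, the defocusing cubic equation on $\mathbb T^3$ is globally well-posed in the energy space for all $\frac32<\alpha<2$. The main step is a scale-invariant bilinear Strichartz estimate with no loss in the high frequency. Its proof combines geometric counting in thickened level sets of the fractional phase with a finite recursion for thin parallelograms.

## 1. Introduction

### 1.1. Overview

This paper concerns the Cauchy problem
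$$
(i\partial_t-\mathrm D^\alpha)u=\pm|u|^{2r}u,\qquad u(0)=u_{\rm in},\qquad (t,x)\in\mathbb R\times\mathbb T^d. \tag{1.1}
$$
Here $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, $r\ge1$ is an integer and $1<\alpha<2$. The operator $\mathrm D^\alpha$ has symbol $\omega(k)=|\mathbf Ak|^\alpha$ for a fixed invertible real matrix $\mathbf A$. Varying $\mathbf A$ covers all flat tori, rational or not.

The mass and the energy
$$
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\mathrm D^{\alpha/2}u|^2\pm\frac1{2r+2}\int|u|^{2r+2}
$$
are formally conserved, and the plus sign is defocusing. Scaling singles out the index
$$
s_c=\frac d2-\frac{\alpha}{2r}.
$$

#### 1.1.1. Deterministic well-posedness

For $\alpha=2$, the theory on tori reaches the scaling index, up to mass-critical endpoints [2, 3, 12, 15]. For $1<\alpha<2$, the equation has been studied on $\mathbb R^d$ in [13] and on the circle in [6, 8].

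Less is known on $\mathbb T^d$ with $d\ge2$. Consider the cubic case, where $s_c=\frac{d-\alpha}2$.

- Dinh [9] proved local well-posedness for $s>\frac{d-1}2$ on any closed manifold.
- Schippa [19] deduced linear Strichartz estimates with an $\varepsilon$-loss from decoupling. He pointed out that the bilinear estimates needed for well-posedness in dimensions $d\ge2$ were beyond that method.
- J. Wang [20] recently reached $s>\max\{\frac{d-\alpha}2,\frac{d^2}{2(d+2)}\}$, with further gains for $d\ge5$. He also treated higher powers and obtained global solutions for $\alpha>\frac{d^2r}{dr+2}$.

These thresholds leave a gap above $s_c$ for every $\alpha\in(1,2)$ on $\mathbb T^2$, and for $\alpha>\frac65$ on $\mathbb T^3$. None of them includes $s=s_c$.

#### 1.1.2. Fractional counting

Y. Wang, Yue, Zhang and Zhao [22] proved invariance of the Gibbs measure for the Wick ordered cubic equation on $\mathbb T^2$ when $\alpha>\frac{29}{15}$. Divisor bounds are unavailable for $\alpha<2$. They replace them by counting lattice points in thickened level sets of $|x|^\alpha\pm|x-b|^\alpha$, using transversality and curvature.

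They do not treat the deterministic problem. Their count $K^{\frac83-\alpha}$ does imply a bilinear estimate on $\mathbb T^2$, but at a regularity $\frac13$ above scaling. We start from their idea and remove this gap.

### 1.2. Setup and main results

The space $Y^s(I)\subset C(I;H^s)$ is defined in Subsection 2.2.

**Theorem 1.1.** *Let $d\ge2$, $r\ge1$ and $1<\alpha<2$.*

1. *Let $s\ge s_c$ and $u_{\rm in}\in H^s(\mathbb T^d)$. There exist $T>0$ and a unique solution $u\in Y^s([0,T])$ of (1.1). The same $T$ works on a neighborhood of $u_{\rm in}$, where the solution map is real analytic. If $s>s_c$, then $T$ depends only on $\|u_{\rm in}\|_{H^s}$. If $s=s_c$ and this norm is small, one can take $T=1$.*
2. *Let $s<s_c$. There is no $T>0$ for which the solution map extends to a $C^{2r+1}$ map from a neighborhood of $0$ in $H^s$ to $C([0,T];H^s)$.*

**Theorem 1.2.** *In the defocusing case, (1.1) is globally well-posed in $H^{\alpha/2}(\mathbb T^d)$ if $\alpha>\frac{dr}{r+1}$. In the energy-critical case $\alpha=\frac{dr}{r+1}$, the same holds for small data.*

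For the cubic equation on $\mathbb T^3$, this extends the range $\alpha>\frac95$ of [20] to the whole energy-subcritical range $\alpha>\frac32$. In two dimensions the subcritical range is already that of [20], and the new case is the critical one.

Both theorems rest on the next estimate, in which $\Delta_N$ projects to frequencies $|k|\sim N$.

**Theorem 1.3.** *Let $d\ge2$, $1<\alpha<2$ and $\sigma=\frac{d-\alpha}2$. There is $\delta>0$ such that, for all dyadic $1\le K\le N$,*
$$
\|e^{-it\mathrm D^\alpha}\Delta_Kg\|_{L^4([0,1]\times\mathbb T^d)}\lesssim K^{\sigma/2}\|g\|_{L^2}, \tag{1.2}
$$
$$
\|e^{-it\mathrm D^\alpha}\Delta_Nf\cdot e^{-it\mathrm D^\alpha}\Delta_Kg\|_{L^2([0,1]\times\mathbb T^d)}\lesssim K^{\sigma}\Big(\frac KN+\frac1K\Big)^{\delta}\|f\|_{L^2}\|g\|_{L^2}. \tag{1.3}
$$

**Remark 1.4.** The exponent $\sigma$ is optimal. If $\widehat g=1$ on $|k|\sim K$, the solution has size $K^d$ for $|x|\ll K^{-1}$ and $|t|\ll K^{-\alpha}$.

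**Remark 1.5.** Theorem 1.1 includes the endpoint $s=1-\frac\alpha2$ for the cubic equation on $\mathbb T^2$. The corresponding statement for $\alpha=2$ fails on the square torus [16], where (1.2) has a logarithmic loss [2, 11]. For quadratic phases, lossless linear estimates on short time intervals appear in [11, 18].

### 1.3. Main difficulties and ideas

#### 1.3.1. Loss in the high frequency

For $\alpha=2$, Galilean invariance moves a cube of frequencies to the origin and reduces (1.3), up to the gain, to a linear estimate. For $\alpha<2$, the curvature of $\omega$ decays at infinity. In two dimensions, a cube of side $K\ge N^{1-\alpha/2}$ at frequency $N$ carries an $L^4$ loss of $N^{(2-\alpha)/4}$. Hölder's inequality therefore loses a power of $N$.

#### 1.3.2. Counting blocks

The resonant set in (1.3) is a thickened convex curve of area $O(K^{2-\alpha})$. We would like to count its lattice points by its area, but convexity alone cannot give less than $K^{2/3}$ in general [14].

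Instead we apply the level-set geometry of [22] to blocks of side $K^{1-\eta}$. At that scale the count has no arithmetic error. Individual lattice points are counted only where the curvature bound suffices: at small scales, for $\alpha\le\frac43$, or when $N$ is much larger than $K$.

#### 1.3.3. Thin parallelograms

It remains to bound the interaction of two small, distant blocks. Transversality confines it to thin rectangles. Inside a thin rectangle, convexity forces every resonant parallelogram to have a short side, which produces two smaller distant blocks.

This alternation between squares and rectangles comes from the bilinear decoupling arguments of Fan–Staffilani–Wang–Wilson [10] and Demeter–Wu [7]. A related localization for quadratic phases is used by M. Wang and Xiong [21]. Here we run it for two phases with different curvatures. It ends after $O(1/\eta)$ steps and its main terms sum geometrically, so no $\varepsilon$-loss appears.

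### 1.4. Notations and choice of parameters

The torus has normalized measure. For dyadic $N$, $\Pi_N$ projects to $|k|\le N$. We set $\Delta_1=\Pi_1$, $\Delta_N=\Pi_N-\Pi_{N/2}$ and $\|f\|_{H^s}^2=\sum_NN^{2s}\|\Delta_Nf\|_{L^2}^2$. Sums over scales are dyadic. For a function $f$ on $\mathbb Z^2$, $\|f\|$ is its $\ell^2$ norm.

We write $a=2-\alpha\in(0,1)$. The parameter $0<\eta\le a/4$ is fixed in Subsection 4.3 and depends only on $\alpha$. Constants may depend on $d,r,s,\alpha,\mathbf A$ and $\eta$.

Section 2 introduces the counting forms and the norms. Section 3 contains the counting estimates. Theorem 1.3 is proved in Section 4, and Theorems 1.1 and 1.2 in Section 5.

## 2. Preliminaries

### 2.1. Counting forms

**Definition 2.1.** Fix $c_0>0$. A *phase of scale* $m\ge1$ is a real function $\phi\in C^2(\mathbb R^2)$ with
$$
c_0m^{-2}I\le\nabla^2\phi\le c_0^{-1}m^{-2}I\quad\text{on }\mathbb R^2.
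$$

Let $\Theta(s)=(1-|s|)_+$. Then $\Theta(s)=\int\chi(t)e^{its}dt$, where the Fejér kernel $\chi$ is nonnegative and satisfies $\chi\gtrsim1$ on $[0,1]$.

In this subsection and in Section 3, the functions $f,f_j,F,G$ are nonnegative and finitely supported. Given phases $\phi_1,\phi_2$ and functions $F,G$ on $\mathbb Z^2\times\mathbb Z^2$, set
$$
\langle F,G\rangle=\sum_{x+y=x'+y'}F(x,y)G(x',y')\,\Theta\big(\phi_1(x)+\phi_2(y)-\phi_1(x')-\phi_2(y')\big).
$$
We call $(x,y)$ and $(x',y')$ *resonant* if $x+y=x'+y'$ and this value of $\Theta$ is nonzero. The form is positive semidefinite because $\chi\ge0$, and monotone in $F,G$ because $\Theta\ge0$.

Put $\mathcal N(f_1,f_2)=\langle f_1\otimes f_2,f_1\otimes f_2\rangle$. If $u_j(t,z)=\sum_xb_j(x)e^{i(x\cdot z-t\phi_j(x))}$, Plancherel's theorem gives
$$
\|u_1u_2\|_{L^2([0,1]\times\mathbb T^2)}^2\lesssim\int\chi(t)\|u_1u_2\|_{L^2(\mathbb T^2)}^2dt\le\mathcal N(|b_1|,|b_2|). \tag{2.1}
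$$

**Lemma 2.2** (Overlap). *Suppose that $F\le\sum_PF_P$, and that for each $P$ at most $B$ indices $P'$ satisfy $\langle F_P,F_{P'}\rangle\ne0$. Then $\langle F,F\rangle\le B\sum_P\langle F_P,F_P\rangle$.*

*Proof.* Expand, and use $2\langle F_P,F_{P'}\rangle\le\langle F_P,F_P\rangle+\langle F_{P'},F_{P'}\rangle$. ∎

There is a second way to group the terms of $\mathcal N$. With $\phi^h(x)=\phi(x+h)-\phi(x)$,
$$
\mathcal N(f_1,f_2)=\sum_{h,x,y}f_1(x)f_1(x+h)f_2(y)f_2(y+h)\,\Theta\big(\phi_1^h(x)-\phi_2^h(y)\big). \tag{2.2}
$$
Define
$$
\|F\|_\phi^2=\sum_{h,x,y}F(x,h)F(y,h)\,\Theta\big(\phi^h(x)-\phi^h(y)\big)=\sum_h\int\chi(t)\Big|\sum_xF(x,h)e^{it\phi^h(x)}\Big|^2dt.
$$
The Cauchy–Schwarz inequality in $(h,t)$ gives
$$
\sum_{h,x,y}F(x,h)G(y,h)\,\Theta\big(\phi_1^h(x)-\phi_2^h(y)\big)\le\|F\|_{\phi_1}\|G\|_{\phi_2}. \tag{2.3}
$$

A rectangle with sides $w_1,w_2$, in any orientation, contains $O((1+w_1)(1+w_2))$ lattice points. We also need the second derivative test of Branton and Sargos [4]; see also [1, Chapter 5].

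**Lemma 2.3** ([4]). *Let $J$ be an interval of length $H\ge1$, and let $\psi\in C^2(J)$ satisfy $|\psi''|\sim\kappa>0$. For $\rho>0$,*
$$
\#\{(n_1,n_2)\in\mathbb Z^2:n_1\in J,\ |n_2-\psi(n_1)|\le\rho\}\lesssim H\rho+H\kappa^{1/3}+(\rho/\kappa)^{1/2}+1.
$$

The lemma is usually stated for small $\rho$. For $\rho\gtrsim1$, the bound $H\rho$ is trivial.

### 2.2. Norms

Let $I=[0,T]$ with $T\le1$. For right-continuous $u:I\to L^2$, put $\widetilde u(t)=e^{it\mathrm D^\alpha}u(t)$ and
$$
\|u\|_{V^2}^2=\|u(0)\|_{L^2}^2+\sup_{t_0<\dots<t_n}\sum_j\|\widetilde u(t_{j+1})-\widetilde u(t_j)\|_{L^2}^2.
$$
Then $Y^s(I)$ is the Banach space of $u\in C(I;H^s)$ with
$$
\|u\|_{Y^s}^2=\sum_NN^{2s}\|\Delta_Nu\|_{V^2}^2<\infty.
$$
It embeds in $L^\infty_tH^s$, and $\Pi_Nu\to u$ in $Y^s$ for each $u\in Y^s$.

A *step solution* is a function $\sum_j\mathbf 1_{I_j}(t)e^{-it\mathrm D^\alpha}g_j$, where the $I_j$ are consecutive intervals, closed on the left. Its $V^2$ norm is $\lesssim(\sum_j\|g_j\|_{L^2}^2)^{1/2}$.

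Let $\mathcal IF(t)=-i\int_0^te^{-i(t-t')\mathrm D^\alpha}F(t')\,dt'$. For a fixed partition, the sum defining $\|\mathcal IF\|_{V^2}$ is dual to step solutions. Hence
$$
\|\mathcal IF\|_{Y^s}\lesssim\sup_v\Big|\int_I\int_{\mathbb T^d}F\,\overline v\Big|,\qquad \|\mathcal IF\|_{Y^s}\lesssim\|F\|_{L^1_tH^s}. \tag{2.4}
$$
The supremum is over $v$ with finitely many frequencies and $\sum_NN^{-2s}\|\Delta_Nv\|_{V^2}^2\le1$.

The following decomposition is due to Koch and Tataru [17].

**Lemma 2.4.** *If $\|u\|_{V^2}\le1$, then $u=\sum_{j\ge0}u^{(j)}$ in $L^\infty_tL^2$, where $u^{(j)}$ is a step solution with $O(4^j)$ steps, each of $L^2$ norm $O(2^{-j})$. If $u=\Delta_Nu$, then $u^{(j)}=\Delta_Nu^{(j)}$.*

*Proof.* Start at time $0$, and stop each time $\widetilde u$ has moved by $2^{-j}$ since the previous stop. There are at most $4^j$ stops. Freezing $\widetilde u$ between stops gives a step solution within $2^{-j}$ of $u$. Take differences of consecutive approximations. ∎

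## 3. Counting estimates

Throughout this section $\phi_1,\phi_2$ are phases of scales $m_1\ge m_2$. The parameter $K\ge2$ bounds the size of the supports, and $L=\log K$. Estimates involving $K$ are trivial when $K$ is bounded, so we assume that it is large.

### 3.1. Thin parallelograms

**Definition 3.1.** Let $\phi$ be a phase.

1. For $H\ge1$ and $0<w\le H$, let $\mathsf T_\phi(H,w)$ be the least constant such that
$$
\|F\|_\phi^2\le\mathsf T_\phi(H,w)\|f\|^4,\qquad F(x,h)=f(x)f(x+h)\mathbf 1_{H/2<|h|\le H},
$$
whenever $f$ is supported in a $4H\times3w$ rectangle of any orientation.

2. Let $\mathsf E_\phi(w,H)$ be the least constant such that, for $\phi_1=\phi_2=\phi$,
$$
\mathcal N(f_1,f_2)\le\mathsf E_\phi(w,H)\|f_1\|^2\|f_2\|^2
$$
whenever the supports of $f_1,f_2$ have diameter at most $w$ and are at distance at least $H$.

The next two lemmas bound each of these constants by the other.

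**Lemma 3.2** (From squares to rectangles). *Suppose that the supports of $f_1,f_2$ have diameter at most $w$, and that $|\nabla\phi_1(x)-\nabla\phi_2(y)|\ge V$ for $x\in\operatorname{supp}f_1$ and $y\in\operatorname{supp}f_2$. Then*
$$
\mathcal N(f_1,f_2)\lesssim\Big(1+\sum_{1\le H\le2w}\mathsf T_{\phi_1}(H,w_H)^{\frac12}\,\mathsf T_{\phi_2}(H,w_H)^{\frac12}\Big)\|f_1\|^2\|f_2\|^2,
$$
*where $w_H=\min\{H,\ C(1+H^2m_2^{-2})/V\}$.*

*Proof.* We use (2.2). The terms with $h=0$ contribute $\|f_1\|^2\|f_2\|^2$. Consider the terms with $H/2<|h|\le H$, and tile the plane by squares of side $H$.

Fix squares $Q,Q'$ and restrict to $x\in Q$, $y\in Q'$. Pick $x_Q\in Q\cap\operatorname{supp}f_1$ and $y_{Q'}\in Q'\cap\operatorname{supp}f_2$, and put
$$
\mathbf v=\nabla\phi_1(x_Q)-\nabla\phi_2(y_{Q'}),\qquad e=\mathbf v/|\mathbf v|.
$$
Taylor's formula gives
$$
\phi_1^h(x)-\phi_2^h(y)=h\cdot\mathbf v+O(H^2m_2^{-2}).
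$$
Every nonzero term therefore has $|h\cdot e|\le w_H$.

Cut $Q$ and $Q'$ into pieces $S$ and $S'$ by lines orthogonal to $e$, spaced $w_H$ apart. If $x\in S$, then $x$ and $x+h$ lie in a $4H\times3w_H$ rectangle $S^*\supset S$. The same holds for $y\in S'$. By (2.3), the terms with $x\in S$ and $y\in S'$ contribute at most
$$
\mathsf T_{\phi_1}(H,w_H)^{\frac12}\,\mathsf T_{\phi_2}(H,w_H)^{\frac12}\,\|f_1\mathbf 1_{S^*}\|^2\|f_2\mathbf 1_{S'^*}\|^2.
$$
The rectangles $S^*$ have bounded overlap and lie in a fixed dilate of $Q$, and likewise for $S'^*$ and $Q'$. Sum first over $S,S'$, and then over $Q,Q'$ and $H$. ∎

**Lemma 3.3** (From rectangles to squares). *Let $\phi$ be a phase of scale $m$. Then*
$$
\mathsf T_\phi(H,w)\lesssim H(1+w). \tag{3.1}
$$
*If $H\ge m$ and $w\le cH$, with $c$ small, then*
$$
\mathsf T_\phi(H,w)\lesssim m+m^2\frac wH+\mathsf E_\phi\Big(Cw,\frac H4\Big). \tag{3.2}
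$$

*Proof.* For each $h$ we have $\sum_xF(x,h)\le\|f\|^2$, and only $O(H(1+w))$ values of $h$ occur. This gives (3.1).

For (3.2), consider a nonzero term of $\|F\|_\phi^2$ and put $g=y-x$. The four points $x,\ x+h,\ x+g,\ x+g+h$ lie in the rectangle. Hence the components of $g$ and $h$ across it are $O(w)$. The component of $h$ along it is at least $H/4$ in size. We can therefore write
$$
g=\vartheta h+\widetilde g,\qquad|\vartheta|\lesssim1,\qquad|\widetilde g|\lesssim w.
$$
Moreover,
$$
\phi^h(y)-\phi^h(x)=h\cdot\mathbf Bg,\qquad\mathbf B=\int_0^1\!\!\int_0^1\nabla^2\phi(x+sh+s'g)\,ds\,ds'\sim m^{-2}I.
$$
The left side is at most $1$ in size, so $|\vartheta|H^2m^{-2}\lesssim1+Hwm^{-2}$. Thus
$$
|g|\lesssim w+m^2/H. \tag{3.3}
$$

*Case 1: $w\le m^2/H$.* Then $g$ lies in a fixed rectangle with sides $O(w)$ and $O(m^2/H)$. Since $w\le m^2/H\le m$, there are $O(m+m^2w/H)$ choices of $g$. Each of them contributes at most
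$$
\sum_{x,h}F(x,h)F(x+g,h)\le\sum_{x,h}F(x,h)^2\le\|f\|^4.
$$

*Case 2: $w>m^2/H$.* Now $|g|\lesssim w$. Tile the plane by squares of side $w$, and suppose that $x\in\tau$ and $x+h\in\tau'$. Then $x,x+g\in\tau^*$ and $x+h,x+h+g\in\tau'^*$, where the star denotes a fixed dilate. Since $w\le cH$, these dilates are at distance at least $H/4$. Also
$$
\phi^h(x)-\phi^h(x+g)=\phi^g(x)-\phi^g(x+h).
$$
By (2.2), our term is a term of $\mathcal N(f\mathbf 1_{\tau^*},f\mathbf 1_{\tau'^*})$, with $g$ playing the role of $h$. Consequently,
$$
\|F\|_\phi^2\le\mathsf E_\phi(Cw,H/4)\sum_{\tau,\tau'}\|f\mathbf 1_{\tau^*}\|^2\|f\mathbf 1_{\tau'^*}\|^2\lesssim\mathsf E_\phi(Cw,H/4)\|f\|^4.\qquad∎
$$

**Proposition 3.4** (Two distant blocks). *In the setting of Lemma 3.2, assume that $w\lesssim K$ and*
$$
\beta:=\frac{w}{m_2^2V}\lesssim K^{-\eta}.
$$
*Then, for some $C=C(\eta)$,*
$$
\mathcal N(f_1,f_2)\lesssim\prod_{j=1}^2\big(\beta m_j^2+m_jL^C\big)^{\frac12}\|f_j\|^2. \tag{3.4}
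$$

*Proof.* *Step 1: one phase.* Let $\phi$ have scale $m$. We claim that
$$
\mathsf E_\phi(w,H)\lesssim m^2\frac wH+mL^C\qquad\text{if }w\lesssim K\text{ and }\frac wH\lesssim K^{-\eta}. \tag{3.5}
$$

Since $|\nabla\phi(x)-\nabla\phi(y)|\ge c_0m^{-2}|x-y|$, Lemma 3.2 applies with $V=c_0H/m^2$. At a scale $H'\le2w$, it produces the width
$$
w_{H'}\lesssim(m^2+H'^2)/H.
$$
By (3.1), the scales $H'\le m$ contribute
$$
\sum_{H'\le\min(m,2w)}H'(1+m^2/H)\lesssim m+m^2w/H.
$$
For $H'>m$, apply (3.2) with the width $CH'^2/H$. This is allowed when $w/H$ is small. We obtain
$$
\mathsf E_\phi(w,H)\lesssim m^2\frac wH+mL+\sum_{m<H'\le2w}\mathsf E_\phi\Big(\frac{CH'^2}{H},\frac{H'}4\Big). \tag{3.6}
$$

Call $\beta_0=w/H$ the ratio of the pair $(w,H)$. There are $O(L)$ pairs on the right of (3.6). Their ratios equal $4CH'/H$, so they *sum* to $O(\beta_0)$. Their first entries are $O(\beta_0w)$.

After $n$ iterations there are therefore $O_n(L^n)$ pairs. Their ratios sum to $O_n(\beta_0)$, and their first entries are $O_n(\beta_0^nw)$.

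Take $n=\lceil2/\eta\rceil$. For large $K$ the ratios stay small during these steps, so (3.6) remains applicable. After $n$ steps the first entries are below $\frac12$, and the sum in (3.6) is empty. Adding the first two terms of (3.6) over all generations proves (3.5).

Combining (3.5) with (3.2) when $H\ge m$, and using (3.1) when $H<m$, we get
$$
\mathsf T_\phi(H,w)\lesssim m^2\frac wH+mL^C\qquad\text{if }H\lesssim K\text{ and }\frac wH\lesssim K^{-\eta}. \tag{3.7}
$$

*Step 2: two phases.* Apply Lemma 3.2. If $H\le m_2$, then $w_H\lesssim1/V$. By (3.1), these scales contribute
$$
O(m_2+w/V)=O(m_2+\beta m_2^2).
$$
This is acceptable because $m_1\ge m_2$.

If $m_2<H\le2w$, then $w_H/H\lesssim\beta_H:=H/(m_2^2V)$, and $\sum_H\beta_H\lesssim\beta$. Apply (3.7) to each phase, and then the Cauchy–Schwarz inequality to the $O(L)$ values of $H$. This gives (3.4). ∎

### 3.2. Thickened level sets

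**Definition 3.5.** Let $f_1,f_2$ be supported in the discs of radius $H\ge1$ centered at $x_0,y_0$. Set
$$
V=|\nabla\phi_1(x_0)-\nabla\phi_2(y_0)|,\qquad\gamma=\frac{H}{m_2^2V}.
$$
We call $(f_1,f_2)$ *transversal* if $\gamma\le\gamma_0$, where $\gamma_0$ is a small constant depending on $c_0$.

**Proposition 3.6.** *If $(f_1,f_2)$ is transversal, then*
$$
\mathcal N(f_1,f_2)\lesssim\big(\gamma m_2^2+\gamma^{\frac13}H^{\frac23}+m_2\big)\|f_1\|^2\|f_2\|^2. \tag{3.8}
$$
*If in addition $m_2K^\eta\le H\le K$, then*
$$
\mathcal N(f_1,f_2)\lesssim\prod_{j=1}^2\big(\gamma m_j^2+K^{2\eta}m_j\big)^{\frac12}\|f_j\|^2. \tag{3.9}
$$

*Proof.* *Geometry of the level sets.* For $\xi\in\mathbb R^2$ let
$$
\Psi_\xi(y)=\phi_1(\xi-y)+\phi_2(y).
$$
Fix $x_*\in\operatorname{supp}f_1$ and $y_*\in\operatorname{supp}f_2$, and take $\xi=x_*+y_*$. On the disc of radius $100H$ about $y_0$,
$$
\nabla\Psi_\xi=\nabla\phi_2(y_0)-\nabla\phi_1(x_0)+O(\gamma V),\qquad\nabla^2\Psi_\xi\sim m_2^{-2}I.
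$$
After exchanging the coordinates if necessary, we have $|\partial_2\Psi_\xi|\ge V/2$ and $|\nabla\Psi_\xi|\le2V$ there.

Let $J$ be the projection to the first axis of the disc of radius $H$ about $y_0$. The level curve of $\Psi_\xi$ through $y_*$ is a graph $y_2=\psi(y_1)$ over $J$, with $|\psi'|\le4$. Implicit differentiation gives
$$
|\psi''|=\frac{(1,\psi')\cdot\nabla^2\Psi_\xi\,(1,\psi')}{|\partial_2\Psi_\xi|}\sim\frac1{m_2^2V}=\frac\gamma H.
$$
For $y\in\operatorname{supp}f_2$ and $W>0$, the lower bound on $\partial_2\Psi_\xi$ shows that
$$
|\Psi_\xi(y)-\Psi_\xi(y_*)|\le W\quad\Longrightarrow\quad|y_2-\psi(y_1)|\le2W/V. \tag{3.10}
$$

*Counting points.* A pair resonant with $(x_*,y_*)$ has the form $(\xi-y,y)$, where $y$ satisfies (3.10) with $W=1$. Apply Lemma 2.3 with $\rho=2/V$ and $\kappa=\gamma/H$. The number of such pairs is
$$
O\big(\gamma m_2^2+\gamma^{1/3}H^{2/3}+m_2\big).
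$$
Lemma 2.2, with one index $P$ for each pair of points, gives (3.8).

*Counting blocks.* Put $w=HK^{-\eta}$. The hypothesis on $H$ ensures that
$$
Vw=\frac{H^2}{\gamma m_2^2K^\eta}\ge1.
$$
Tile the plane by squares of side $w$. For $P=\tau\times\tau'$, let $F_P=(f_1\mathbf 1_\tau)\otimes(f_2\mathbf 1_{\tau'})$. Fix $P$ and choose $(x_*,y_*)\in\operatorname{supp}F_P$.

Suppose that $(x,y)\in\operatorname{supp}F_P$ is resonant with $(x',y')\in\operatorname{supp}(f_1\otimes f_2)$. Then $\zeta=x+y=x'+y'$ satisfies
$$
|\zeta-\xi|\lesssim w,\qquad|\Psi_\zeta(y')-\Psi_\zeta(y)|\le1.
$$
The gradient in $\zeta$ of $\Psi_\zeta(y')-\Psi_\zeta(y)$ is $O(H/m_2^2)=O(V)$. So replacing $\zeta$ by $\xi$, and then $y$ by $y_*$, changes this difference by $O(Vw)$. Hence
$$
|\Psi_\xi(y')-\Psi_\xi(y_*)|\lesssim Vw.
$$
By (3.10), $y'$ is within $O(w)$ of a Lipschitz graph of length $O(H)$. It therefore belongs to one of $O(K^\eta)$ squares. The square of $y'$ determines that of $x'=\zeta-y'$ up to $O(1)$ choices.

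Thus Lemma 2.2 applies with $B\lesssim K^\eta$. Each $F_P$ satisfies the hypotheses of Proposition 3.4, with relative speed at least $V/2$ and $\beta\sim\gamma K^{-\eta}$. Summing over $P$,
$$
\mathcal N(f_1,f_2)\lesssim K^\eta\prod_{j=1}^2\big(\gamma K^{-\eta}m_j^2+m_jL^C\big)^{\frac12}\|f_j\|^2.
$$
Since $L^C\lesssim K^\eta$, this is (3.9). ∎

### 3.3. Counting without transversality

**Proposition 3.7.** *Let $\phi_1=\phi_2=\phi$ have scale $m\ge K^{2\eta}$, and let $f$ be supported in a disc of radius $K$. Then $\mathcal N(f,f)\lesssim m^2\|f\|^4$.*

*Proof.* The Hessian bounds give
$$
\phi(x)+\phi(y)-2\phi\Big(\frac{x+y}2\Big)\sim\frac{|x-y|^2}{m^2}.
$$
Hence resonant pairs have the same midpoint and satisfy
$$
m+|x-y|\sim m+|x'-y'|. \tag{3.11}
$$

Let $C_1$ be a large constant. Split $f\otimes f=F_0+F_1$, where $F_0$ is the part with $|x-y|\le2C_1m$. Each pair in $\operatorname{supp}F_0$ is resonant with $O(m^2)$ others there. By Lemma 2.2,
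$$
\langle F_0,F_0\rangle\lesssim m^2\|f\|^4.
$$

For each dyadic $H>m$, take the products $Q\times Q'$ of grid squares of side $H$ that contain a pair of $\operatorname{supp}F_1$ with $C_1H<|x-y|\le2C_1H$. Only scales $H\le K$ occur. These products cover $\operatorname{supp}F_1$ with bounded overlap. By (3.11) and the equality of midpoints, each product interacts with $O(1)$ others. Lemma 2.2 gives
$$
\langle F_1,F_1\rangle\lesssim\sum_{Q\times Q'}\mathcal N(f\mathbf 1_Q,f\mathbf 1_{Q'}).
$$

For $C_1$ large, each pair $(f\mathbf 1_Q,f\mathbf 1_{Q'})$ is transversal. If $H\le m^3$, use (3.8). If $H>m^3$, then $H\ge mK^\eta$ and we use (3.9). In both cases
$$
\mathcal N(f\mathbf 1_Q,f\mathbf 1_{Q'})\lesssim m^2\|f\mathbf 1_Q\|^2\|f\mathbf 1_{Q'}\|^2.
$$
Sum over the products, and combine $F_0$ and $F_1$ by the triangle inequality. ∎

## 4. Bilinear and multilinear estimates

### 4.1. Reduction to two dimensions

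The Hessian of $|\xi|^\alpha$ has eigenvalues $\alpha|\xi|^{\alpha-2}$ and $\alpha(\alpha-1)|\xi|^{\alpha-2}$. Thus, for $\xi\neq0$,
$$
|\nabla\omega(\xi)|\sim|\xi|^{1-a},\qquad\nabla^2\omega(\xi)\sim|\xi|^{-a}I,\qquad|\nabla^3\omega(\xi)|\lesssim|\xi|^{-1-a}. \tag{4.1}
$$

Fix a small $\epsilon_0>0$. Consider a cube of side at most $\epsilon_0N$ centered at distance $\sim N$ from the origin, and freeze $d-2$ of the coordinates.

*On this slice, $\omega$ agrees with a phase of scale $N^{a/2}$.* To see this, let $q$ be the second order Taylor polynomial of the restriction of $\omega$ at the center of the slice. Let $\vartheta$ be a smooth cutoff at scale $\epsilon_0N$ that equals $1$ on the slice. By (4.1), the Hessian of $\vartheta(\omega-q)$ is $O(\epsilon_0N^{-a})$. So $q+\vartheta(\omega-q)$ is the required phase, and $c_0$ depends only on $d,\alpha,\mathbf A$.

Write points of $\mathbb T^d$ as $(z,z')\in\mathbb T^2\times\mathbb T^{d-2}$. Expand
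$$
u=\sum_nu_n(t,z)e^{in\cdot z'},\qquad v=\sum_{n'}v_{n'}(t,z)e^{in'\cdot z'}.
$$
If $v$ has frequencies $O(K)$, then only $O(K^{d-2})$ values of $n'$ occur. Plancherel's theorem in $z'$ and the Cauchy–Schwarz inequality give
$$
\|uv\|_{L^2([0,1]\times\mathbb T^d)}^2\lesssim K^{d-2}\sum_{n,n'}\|u_nv_{n'}\|_{L^2([0,1]\times\mathbb T^2)}^2. \tag{4.2}
$$

For bounded $K$, Theorem 1.3 follows from Bernstein's inequality. From now on $K$ is large. Splitting $\Delta_Kg$ into $O(1)$ pieces, we may assume that its frequencies lie in one cube of side $\epsilon_0K$. Write $v=e^{-it\mathrm D^\alpha}\Delta_Kg$.

### 4.2. Proof of (1.2)

Each $v_n$ evolves under a phase of scale $K^{a/2}\ge K^{2\eta}$. By (2.1) and Proposition 3.7,
$$
\|v_n\|_{L^4}^4\lesssim K^a\|v_n(0)\|_{L^2}^4.
$$
Hence (4.2) and Hölder's inequality yield
$$
\|v\|_{L^4}^4\lesssim K^{d-2}\Big(\sum_n\|v_n\|_{L^4}^2\Big)^2\lesssim K^{d-\alpha}\|g\|_{L^2}^4.\qquad∎
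$$

### 4.3. Proof of (1.3)

Put $\lambda=N/K$. For bounded $\lambda$, use (1.2) and Hölder's inequality. Assume that $\lambda$ is large.

By orthogonality in space, we may suppose that $u=e^{-it\mathrm D^\alpha}\Delta_Nf$ has frequencies in one cube of side $\epsilon_0K$, with center $b$. By (4.1), some coordinate satisfies $|\partial_j\omega(b)|\gtrsim N^{1-a}$. We choose the variables $z$ in (4.2) to include this coordinate.

The gradient of $\omega$ varies by $O(N^{1-a}/\lambda)$ on this cube. It is $O(K^{1-a})$ on the cube of $v$. So for all $n,n'$, the absolute values of the Fourier coefficients of $u_n$ and $v_{n'}$ form a transversal pair $(f_1,f_2)$, with
$$
H=K,\qquad m_2=K^{a/2},\qquad m_1=m_2\lambda^{a/2},\qquad V\sim N^{1-a},\qquad\gamma\sim\lambda^{a-1}.
$$
Define $B$ by $\mathcal N(f_1,f_2)=B\,K^a\|f_1\|^2\|f_2\|^2$. By (2.1) and (4.2), it suffices to prove
$$
B\lesssim(\lambda^{-1}+K^{-1})^{2\delta}. \tag{4.3}
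$$

The bounds (3.8) and (3.9) become, respectively,
$$
B\lesssim\lambda^{a-1}+K^{\frac23-a}\lambda^{\frac{a-1}3}+K^{-\frac a2}, \tag{4.4}
$$
$$
B^2\lesssim\lambda^{3a-2}+K^{4\eta}\big(K^{-\frac a2}\lambda^{2a-1}+K^{-a}\lambda^{\frac a2}\big). \tag{4.5}
$$

*Case 1: $a\ge\frac23$.* Then (4.4) gives (4.3), and we may take $\eta=a/4$.

*Case 2: $a<\frac23$.* Let $\theta_0=\frac{2-3a}{1-a}\in(0,2)$. We have
$$
(2a-1)\theta_0<\frac a2,
$$
since this is equivalent to $11a^2-13a+4>0$, and the discriminant is $-7$. Fix $\theta_1\in(\theta_0,2)$ with $(2a-1)\theta_1<\frac a2$.

If $\lambda\ge K^{\theta_1}$, the middle term of (4.4) is at most $K^{-(1-a)(\theta_1-\theta_0)/3}$, and (4.3) follows.

If $\lambda\le K^{\theta_1}$, use (4.5). Its first term is a negative power of $\lambda$. The two terms in parentheses are at most
$$
K^{-\frac a2+\max\{0,(2a-1)\theta_1\}}\qquad\text{and}\qquad K^{-a(1-\frac{\theta_1}2)}.
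$$
Both exponents are negative and depend only on $a$. Choosing $\eta$ small gives (4.3), and completes the proof of Theorem 1.3. ∎

### 4.4. The multilinear estimate

The passage from bilinear estimates to critical well-posedness follows the scheme of [5, 12]. For dyadic $N,K$, write
$$
\varepsilon(N,K)=\max\{K/N,\,1/K\}.
$$
For every $\delta'>0$ we have $\sum_{K\lesssim N}\varepsilon(N,K)^{\delta'}\lesssim1$, uniformly in $N$.

**Lemma 4.1.** *Let $u=\Delta_Nu$ and $v=\Delta_Kv$, with $K\lesssim N$. Then, on $I\times\mathbb T^d$,*
$$
\|v\|_{L^4}\lesssim K^{\sigma/2}\|v\|_{V^2},\qquad\|uv\|_{L^2}\lesssim K^\sigma\varepsilon(N,K)^{\delta/2}\|u\|_{V^2}\|v\|_{V^2}.
$$

*Proof.* Normalize both norms and apply Lemma 2.4. Summing fourth powers of (1.2) over the steps gives
$$
\|v^{(j)}\|_{L^4}\lesssim K^{\sigma/2}2^{-j/2}.
$$
This proves the first estimate, and the second when $K\sim N$.

Let $K\le N$ and $\varepsilon=\varepsilon(N,K)$. Summing squares of (1.3) over pairs of steps gives
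$$
\|u^{(i)}v^{(j)}\|_{L^2}\lesssim K^\sigma\varepsilon^\delta.
$$
The $L^4$ bound and Bernstein's inequality give two further estimates:
$$
\|u^{(i)}v^{(j)}\|_{L^2}\lesssim K^\sigma\min\{(N/K)^{\sigma/2},K^{\alpha/2}\}\,2^{-(i+j)/2}\le K^\sigma\varepsilon^{-d}\,2^{-(i+j)/2}.
$$
Take a geometric mean with a small weight on the last bound, and sum over $i,j$. ∎

Interpolation with Bernstein's inequality gives
$$
\|\Delta_Nu\|_{L^{2r+2}}\lesssim N^{\frac d2-\frac{d+\alpha}{2r+2}}\|\Delta_Nu\|_{V^2}.
$$
The exponent is smaller than $s_c$, because $rd>\alpha$. Thus $Y^{s_c}\subset L^{2r+2}(I\times\mathbb T^d)$. With $p=2r+1$, the product
$$
\mathcal M(u_1,\dots,u_p)=u_1\overline{u_2}u_3\cdots u_p
$$
of elements of $Y^{s_c}$ is therefore an integrable function.

**Proposition 4.2.** *For $s\ge s_c$, uniformly in $T\le1$,*
$$
\|\mathcal I\mathcal M(u_1,\dots,u_p)\|_{Y^s}\lesssim\sum_{j=1}^p\|u_j\|_{Y^s}\prod_{i\ne j}\|u_i\|_{Y^{s_c}}. \tag{4.6}
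$$

*Proof.* By density, we may assume that each $u_j$ has finitely many frequencies. We use (2.4) with a test function $u_0$, and decompose each $u_j$ into pieces $\Delta_{N_j}u_j$. Conjugations play no role below, so we may assume that $N_1\ge\dots\ge N_p$. Then $N_0\lesssim N_1$.

Put
$$
c_0(N)=N^{-s}\|\Delta_Nu_0\|_{V^2},\qquad c_1(N)=N^s\|\Delta_Nu_1\|_{V^2},\qquad c_j(N)=N^{s_c}\|\Delta_Nu_j\|_{V^2}\quad(j\ge2).
$$
Normalize these sequences in $\ell^2$, and let
$$
\nu=s_c-\sigma=\frac\alpha2-\frac\alpha{2r}\ge0.
$$

We place the factors with $j\ge4$ in $L^\infty$. Each is $O(N_j^{\alpha/(2r)})$ by Bernstein's inequality. Summing over $N_4,\dots,N_p\le N_3$ therefore costs
$$
N_3^{(p-3)\alpha/(2r)}=N_3^{2\nu}.
$$

*Case 1: $N_0\sim N_1$.* Apply Lemma 4.1 to the pairs $(u_1,u_2)$ and $(u_0,u_3)$. The contribution is at most a constant times
$$
\sum c_0(N_0)c_1(N_1)\Big(\frac{N_3}{N_2}\Big)^{\nu}\varepsilon(N_1,N_2)^{\delta/2}\varepsilon(N_0,N_3)^{\delta/2}.
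$$
The sums over $N_2$ and $N_3$ are bounded. The Cauchy–Schwarz inequality handles $N_0\sim N_1$.

*Case 2: $N_0\ll N_1$.* Then $N_2\sim N_1$. We pair $(u_1,u_0)$ and $(u_2,u_3)$, and obtain
$$
\sum c_1(N_1)c_2(N_2)\Big(\frac{N_0}{N_1}\Big)^{s+\sigma}\Big(\frac{N_3}{N_2}\Big)^{\nu}\varepsilon(N_2,N_3)^{\delta/2}.
$$
The sums over $N_0$ and $N_3$ are bounded. The Cauchy–Schwarz inequality handles $N_1\sim N_2$. ∎

## 5. Proof of the main results

We look for a fixed point of
$$
\Gamma u=e^{-it\mathrm D^\alpha}u_{\rm in}\pm\mathcal I\mathcal M(u,\dots,u).
$$
Given a dyadic $N_*$, call $\Pi_{N_*}u$ the *low part* of $u$, and $(1-\Pi_{N_*})u$ its *high part*. If all but at most one of the $u_j$ are low, the second bound in (2.4) gives
$$
\|\mathcal I\mathcal M(u_1,\dots,u_p)\|_{Y^s}\le C(N_*)\,T\prod_j\|u_j\|_{Y^s}. \tag{5.1}
$$

### 5.1. Local existence and uniqueness

*The case $s>s_c$.* If at least two factors are high, then every term on the right of (4.6) measures a high factor in $Y^{s_c}$. This gains $N_*^{s_c-s}$. Together with (5.1),
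$$
\|\mathcal I\mathcal M(u_1,\dots,u_p)\|_{Y^s}\lesssim\big(N_*^{s_c-s}+C(N_*)T\big)\prod_j\|u_j\|_{Y^s}.
$$
Suppose that $\|u_{\rm in}\|_{H^s}<R$. Choose first $N_*$ and then $T$ in terms of $R$. Then $\Gamma$ is a contraction on the ball of radius $2R$ in $Y^s$.

*The case $s=s_c$.* Suppose again that $\|u_{\rm in}\|_{H^{s_c}}<R$. Given $0<\epsilon\le R$, choose $N_*$ with $\|(1-\Pi_{N_*})u_{\rm in}\|_{H^{s_c}}<\epsilon$. Consider
$$
\mathcal K=\{u:\|u\|_{Y^{s_c}}\le2R,\ \|(1-\Pi_{N_*})u\|_{Y^{s_c}}\le2\epsilon\}.
$$
For $u,u'\in\mathcal K$, split the factors into low and high parts. Then (4.6) and (5.1) give
$$
\|\mathcal I\mathcal M(u,\dots,u)\|_{Y^{s_c}}\lesssim\epsilon^2R^{p-2}+C(N_*)TR^p,
$$
$$
\|\Gamma u-\Gamma u'\|_{Y^{s_c}}\lesssim\big(\epsilon R^{p-2}+C(N_*)TR^{p-1}\big)\|u-u'\|_{Y^{s_c}}. \tag{5.2}
$$
Choose $\epsilon$ small in terms of $R$, then $N_*$, and then $T$. The map $\Gamma$ is now a contraction on $\mathcal K$, for all data near $u_{\rm in}$. If $R$ is small, (4.6) alone gives a contraction with $T=1$.

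In both cases, $\Gamma$ is a continuous real polynomial in $(u_{\rm in},u)$. The same estimates show that its derivative in $u$ has norm at most $\frac12$ at the fixed point. The implicit function theorem gives analytic dependence on the data.

Finally, any two solutions in $Y^s(I)$ with the same data belong to a common set $\mathcal K$, with $\epsilon$ as small as we wish. By (5.2) they agree on a short interval, whose length depends only on $R$ and $N_*$. Repeating this on consecutive intervals shows that they agree on $I$. This proves Theorem 1.1(1).

### 5.2. Sharpness

Let $\widehat f$ be the indicator function of $[N,2N]^d\cap\mathbb Z^d$. At $\epsilon=0$, the $p$-th derivative in $\epsilon$ of the solution with data $\epsilon f$ is $\pm p!\,U$, where
$$
U=\mathcal I\mathcal M(e^{-it\mathrm D^\alpha}f,\dots,e^{-it\mathrm D^\alpha}f).
$$
A $C^p$ solution map would imply $\sup_{t\le T}\|U(t)\|_{H^s}\lesssim\|f\|_{H^s}^p$, uniformly in $N$.

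Take $t=cN^{-\alpha}$ with $c$ small. All phases in the Fourier series of $U(t)$ are then $O(c)$. Each $k\in[N,2N]^d\cap\mathbb Z^d$ has $\gtrsim N^{2rd}$ representations $k=k_1-k_2+\dots+k_p$ with the $k_j$ in this set. Hence
$$
\frac{\|U(t)\|_{H^s}}{\|f\|_{H^s}^p}\gtrsim\frac{N^{-\alpha+2rd+s+d/2}}{N^{p(s+d/2)}}=N^{2r(s_c-s)}.
$$
This is unbounded when $s<s_c$, which proves Theorem 1.1(2). ∎

### 5.3. Global well-posedness

The condition $\alpha\ge\frac{dr}{r+1}$ is equivalent to $s_c\le\frac\alpha2$. It also gives $H^{\alpha/2}\subset L^{2r+2}$, so $M$ and $E$ are continuous on $H^{\alpha/2}$.

Take $s=\frac\alpha2$ in Subsection 5.1, and let $u$ be the local solution. The map $\Pi_N\Gamma$ is a contraction on the same set as $\Gamma$. Its fixed point $u_N$ solves a finite-dimensional Hamiltonian system, which conserves $M$ and $E$. Moreover,
$$
\|u_N-u\|_{Y^s}\le\tfrac12\|u_N-u\|_{Y^s}+\|(1-\Pi_N)u\|_{Y^s}.
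$$
So $u_N\to u$ in $C(I;H^{\alpha/2})$, and $u$ conserves $M$ and $E$. In the defocusing case this gives
$$
\|u(t)\|_{H^{\alpha/2}}^2\lesssim M(u_{\rm in})+E(u_{\rm in})\lesssim\|u_{\rm in}\|_{H^{\alpha/2}}^2+\|u_{\rm in}\|_{H^{\alpha/2}}^{2r+2}.
$$

If $s_c<\frac\alpha2$, the local existence time depends only on this bound, so the solution extends to all $t\ge0$. If $s_c=\frac\alpha2$ and the data are small, the norm stays small and we iterate with $T=1$. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$. This proves Theorem 1.2. ∎
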